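\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Linear growth of Bergman and Szeg\H{o} projections]{Linear growth of the $L^p$ norms\\ of Bergman and Szeg\H{o} projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that an orthogonal projection whose range is closed under multiplication either is a contraction on every $L^p$, or has $L^p$ norm at least $c\max\{p,p'\}$ for every $p$, where $c>0$ is an absolute constant. This order of growth is optimal. The result covers weighted Bergman projections of arbitrary domains and Szeg\H{o} projections of arbitrary smooth CR manifolds, and settles the $L^1$ boundedness problem for both.
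\end{abstract}

\tableofcontents

\section{Introduction}

Bergman and Szeg\H{o} projections are contractions on $L^2$. What happens on other $L^p$ spaces is usually read off from their kernels, about which almost nothing is known on a general domain or CR manifold. We are interested in lower bounds that require no such information.

Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $\Pi$ be the orthogonal projection onto a closed subspace $H$ of $L^2(X,\mu)$. For $1\leq p\leq\infty$, let $N_p=N_p(\Pi)\in[0,\infty]$ be the best constant in
\[
\|\Pi f\|_p\leq N_p\|f\|_p\qquad\forall f\in L^2\cap L^p.
\]
We write $p'$ for the conjugate exponent and $p^*:=\max\{p,p'\}$. If $H\neq\{0\}$, duality and interpolation give
\begin{equation}\label{monotone}
N_p=N_{p'},\qquad 1=N_2\leq N_p\leq N_s\quad(2\leq p\leq s\leq\infty).
\end{equation}

The model case is the Riesz projection on the circle, for which $N_p=1/\sin(\pi/p)$ \cite{HV}, a quantity comparable to $p^*$. Dall'Ara \cite{D} studied when $N_1=\infty$ for Bergman and Szeg\H{o} projections. We show that \emph{every such projection is either trivial or, up to an absolute constant, at least as large as the Riesz projection on every $L^p$}. Below, $c>0$ always denotes the same absolute constant.

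\subsection{Lower bounds for Bergman projections}

Let $D$ be a connected complex manifold, and let $\mu$ be a measure with positive continuous density. The Bergman projection $B_{D,\mu}$ is the orthogonal projection onto the space $A^2(D,\mu)$ of square-integrable holomorphic functions.

Theorem 1.2 of \cite{D} states that $N_1=\infty$ for Lebesgue measure on a bounded and smoothly bounded domain of $\C^n$, and that paper asks whether this holds on every bounded domain. Rates of growth are known in cases where the kernel is explicit. For instance, $N_p$ is comparable to $p^*$ on the disc \cite{Z,Dos}, and a lower bound for all its standard weights is given in \cite{LPZ}. We do not know of an earlier rate valid for general domains.

\begin{thm}\label{bergman}
If $A^2(D,\mu)$ contains a nonconstant function, then
\[
N_p(B_{D,\mu})\geq c\,p^*\qquad\forall p\in[1,\infty].
\]
If in addition $\mu$ is finite, then $B_{D,\mu}$ is not bounded from $L(\log L)^\alpha$ to $L^1$ for any $0\leq\alpha<1$.

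In particular, the Bergman projection of every bounded domain in $\C^n$ is unbounded on $L^1$.
\end{thm}

The hypothesis is necessary, since otherwise $B_{D,\mu}$ is zero or an average. The constant does not depend on the domain, the weight or the dimension, and the disc shows that the order $p^*$ cannot be improved.

\subsection{Lower bounds for Szeg\H{o} projections}

Let $X$ be a smooth CR manifold with a smooth positive measure $\mu$. The Szeg\H{o} projection $\mathcal S_{X,\mu}$ is the orthogonal projection onto the space of $L^2$ CR functions.

The main result of \cite{D} (Theorem 1.7 there) concerns compact, connected, \emph{real analytic} $X$ of hypersurface type. It says that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\mathcal S_{X,\mu}$ is unbounded on $L^1$;
\item[(b)] all real analytic CR functions are constant;
\item[(c)] $X$ is Levi flat, with all leaves compact.
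\end{enumerate}
Later, Dall'Ara and Lamel \cite{DL} proved that $N_p(\mathcal S_{X,\mu})$ is at least the corresponding norm on the Heisenberg group, provided that a local compactness property holds at some strongly pseudoconvex point. Their bound is sharp in that class. The next theorem needs no analyticity, compactness or pseudoconvexity, and allows any CR codimension.

\begin{thm}\label{szego}
Let $X$ be any smooth CR manifold, with a smooth positive measure $\mu$.
\begin{enumerate}
\item If the conjugate of every $L^2$ CR function is CR, then $\mathcal S_{X,\mu}$ is a contraction on $L^p$ for every $p\in[1,\infty]$.
\item Otherwise, $N_p(\mathcal S_{X,\mu})\geq c\,p^*$ for every $p\in[1,\infty]$. If moreover $\mu$ is finite, $\mathcal S_{X,\mu}$ is not bounded from $L(\log L)^\alpha$ to $L^1$ for any $0\leq\alpha<1$.
\end{enumerate}
\end{thm}

Together with \cite[Proposition 6.3]{D}, which describes the real analytic structures whose real analytic CR functions have CR real part, this gives back the trichotomy. It also has the following geometric consequences.

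\begin{thm}\label{geometry}
Let $X$ be a compact connected smooth CR manifold of hypersurface type, and assume that $\mathcal S_{X,\mu}$ is bounded on $L^1$.
\begin{enumerate}
\item Every $L^2$ CR function is locally constant on the open set where the Levi form is nonzero.
\item If $X$ has a nonconstant smooth CR function, then a nonempty open subset of $X$ is foliated by compact complex hypersurfaces.
\item If $X$ is real analytic and not Levi flat, then the space of $L^2$ CR functions is finite dimensional, and every continuous CR function is constant.
\end{enumerate}
\end{thm}

Two questions are raised in \cite{D} about the trichotomy: whether it holds in the smooth category, and whether (b) can be upgraded to ``all $L^2$ CR functions are constant''. Taken literally, both have a negative answer (Example \ref{example}). Parts (2) and (3) above are valid substitutes.

\subsection{Overview of the paper}

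As in \cite{D}, the starting point is that products of solutions of first order equations are solutions. Section \ref{setting} isolates this property, and Section \ref{general} proves that it implies the dichotomy (Theorem \ref{main}). The applications are in Sections \ref{involutive} and \ref{CR}.

The proof has two parts. The first is a gap theorem: if $N_{20}$ is close enough to $1$, then $\Pi$ is trivial. This may be seen as a stable version, for multiplicative ranges, of the theorems of Douglas \cite{Dou} and And\^o \cite{A} on contractive projections. It uses Fuglede's theorem and an interpolation argument in the spirit of \cite{RW}. The second part is the inequality $N_{4p}^2\geq\kappa pN_p$, valid for even $p\geq6$ as soon as $N_p$ is bounded away from $1$. To obtain it, we take an almost extremal $f$ and perturb its phase in a direction dictated by $(\Pi f)^{p/2}$.

We point out that, for finite measures, the bare statement $N_1=\infty$ can also be deduced from Kislyakov's theorem that proper uniform algebras are uncomplemented \cite{K}. Indeed, if $N_1<\infty$, then $\Pi$ projects $L^\infty$ onto the algebra $H\cap L^\infty$. We have not seen this deduction recorded, and we do not use it. It does not by itself give a rate.

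We do not determine the best value of $c$, which is at most $1/\pi$. Our constant comes from a compactness argument and is not computed, although for finite measures we get $\liminf_{p\to\infty}N_p/p\geq1/400$ in the nontrivial case. We expect that $N_p\geq1/\sin(\pi/p)$ whenever $H$ contains a bounded function whose conjugate is not in $H$, but we have not been able to prove this.

\section{The Abstract Setting}\label{setting}

Let $(X,\mu)$, $H$ and $\Pi$ be as in the Introduction. Our only assumption is
\begin{equation}\label{M}
h_1,h_2\in H\cap L^4\quad\Longrightarrow\quad h_1h_2\in H.
\end{equation}
We do not require $H$ to contain the constants, or any nonzero bounded function. By induction, \eqref{M} gives
\begin{equation}\label{powers}
h\in H\cap L^{4k}\quad\Longrightarrow\quad h^j\in H\cap L^4\qquad(1\leq j\leq k).
\end{equation}
When $1<p<\infty$ and $N_p<\infty$, we also write $\Pi$ for the bounded extension to $L^p$. In that case $H\cap L^p$ is dense in $H$ and in $\Pi(L^p)$, as it contains $\Pi(L^2\cap L^p)$. We omit $d\mu$ from integrals, and put $\sgn z=z/|z|$ and $\sgn0=1$.

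We call $\Pi$ \emph{trivial} if $H=\overline H$ (the space of conjugates) and $N_p\leq1$ for every $p\in[1,\infty]$. If $\mu$ is finite and $1\in H$, this means that $\Pi$ is a conditional expectation \cite{Dou}. To recognize trivial projections we use the nearest point map $\tau(z):=z/\max\{1,|z|\}$ from $\C$ onto the closed unit disc, which is $1$-Lipschitz.

\begin{lem}\label{truncation}
If $H=\overline H$ and $\tau(h)\in H$ for every $h\in H$, then $\Pi$ is trivial.
\end{lem}

\begin{proof}
Let $f\in L^2$ with $|f|\leq1$, and let $v=\Pi f$. Then $\tau(v)\in H$ and $|f-\tau(v)|\leq|f-v|$. Since $v$ is the unique point of $H$ nearest to $f$, we get $v=\tau(v)$. Thus $N_\infty\leq1$, and \eqref{monotone} applies.
\end{proof}

\section{A general lower bound}\label{general}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that every projection in the Abstract Setting either is trivial or satisfies
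\[
N_p\geq c\,p^*\qquad\forall p\in[1,\infty].
\]
\end{thm}

We deduce this from two propositions, both stated in the Abstract Setting.

\begin{prop}\label{gap}
There is an absolute constant $\eta_0>0$ such that $\Pi$ is trivial whenever $N_{20}\leq1+\eta_0$.
\end{prop}

\begin{prop}\label{growth}
For every $\eta>0$ there is $\kappa\in(0,1/100)$, depending only on $\eta$, with the following property. If $p\geq6$ is an even integer and $N_p\geq1+\eta$, then
\[
N_{4p}^2\geq\kappa\,p\,N_p.
\]
\end{prop}

Section \ref{gap_sec} proves the first proposition, and Sections \ref{obstruction_sec} and \ref{growth_sec} the second. They are combined in Section \ref{proof_sec}, and Section \ref{variant_sec} gives a variant for bounded data.

\subsection{Almost contractive projections}\label{gap_sec}

Let $\overline\Pi f:=\overline{\Pi\bar f}$ be the orthogonal projection onto $\overline H$, and put $\Delta:=\Pi-\overline\Pi$. Proposition \ref{gap} follows at once from the next two lemmas.

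\begin{lem}\label{close}
Let $\Pi_n$ be projections in the Abstract Setting, on possibly different measure spaces, with $N_{20}(\Pi_n)\to1$. Then the norms of $\Delta_n$ on $L^2$ and on $L^4$ tend to zero.
\end{lem}

\begin{proof}
For $2\leq s\leq18$, let $\mathcal A_s$ be the vector space of sequences $F=(F_n)$ that are bounded in $L^s$ and satisfy $\|F_n-\Pi_nF_n\|_s\to0$. We first show that
\begin{equation}\label{mazur}
F\in\mathcal A_s\quad\Longrightarrow\quad(\sgn F)|F|^{s/t}\in\mathcal A_t\qquad(2\leq s,t\leq18).
\end{equation}
The case $\|F_n\|_s\to0$ is obvious. Passing to subsequences and normalizing, we may therefore assume that $F_n=\omega_n\rho_n^{1/s}$, with $|\omega_n|=1$, $\rho_n\geq0$ and $\int\rho_n=1$. Set
\[
\Phi_n(z):=\int\Pi_n(\omega_n\rho_n^z)\,\overline{\omega_n}\,\rho_n^{1-z},\qquad\tfrac1{20}<\Re z<\tfrac{19}{20}.
\]
By H\"older's inequality, $|\Phi_n|\leq N_{20}(\Pi_n)$. Moreover $\Phi_n$ is holomorphic, being the bounded pointwise limit of the entire functions obtained by restricting $\rho_n$ to $\{1/k<\rho_n<k\}$.

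Our assumption gives $\Phi_n(1/s)\to1$. By Montel's theorem and the maximum principle, $\Phi_n\to1$ on the whole strip. Hence $F_n':=\omega_n\rho_n^{1/t}$ satisfies
\[
\|F_n'+\Pi_nF_n'\|_t\geq|1+\Phi_n(1/t)|\to2,
\]
while $\|F_n'\|_t=1$ and $\|\Pi_nF_n'\|_t\leq1+o(1)$. Uniform convexity of $L^t$ (Clarkson's inequality) now proves \eqref{mazur}.

We record two more rules. First, if $F\in\mathcal A_{18}$, then $F^3\in\mathcal A_6$. Indeed, there are $h_n\in H_n\cap L^{18}$ with $\|F_n-h_n\|_{18}\to0$, and $h_n^3\in H_n$ by \eqref{powers}. Second, if $F,G\in\mathcal A_6$, then $F^2\overline G\in\mathcal A_2$. For $F=G$ this is \eqref{mazur}, and the general case follows from
\[
F^2\overline G=\frac14\sum_{\epsilon^4=1}\epsilon\,(F+\epsilon G)^2\,\overline{(F+\epsilon G)}.
\]

Now let $h=(h_n)$ be any sequence of unit vectors $h_n\in H_n$, and let $\omega=\sgn h$. By \eqref{mazur}, $F:=\omega|h|^{1/3}\in\mathcal A_6$ and $\omega|h|^{1/9}\in\mathcal A_{18}$. The first rule gives $G:=\omega^3|h|^{1/3}\in\mathcal A_6$, and the second gives $\bar h=F^2\overline G\in\mathcal A_2$.

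As $h$ is arbitrary, $(I-\Pi_n)\overline{\Pi}_n\to0$ in operator norm on $L^2$. Conjugating and taking adjoints, the same holds for $\Pi_n(I-\overline\Pi_n)$, and hence for the difference of these two operators, which is $\Delta_n$. Since the $\Delta_n$ are uniformly bounded on $L^{20}$, interpolation gives the statement on $L^4$.
\end{proof}

We use Fuglede's theorem \cite{Fu} in the following form: \emph{if $T$ is a bounded operator, $S$ is a possibly unbounded normal operator, and $TS\subset ST$, then $T$ commutes with every bounded Borel function of $S$.}

\begin{lem}\label{rigid}
If $N_4<\infty$ and $\Delta$ has norm less than $1$ on both $L^2$ and $L^4$, then $\Pi$ is trivial.
\end{lem}

\begin{proof}
The operator $T:=\Pi(I+\Delta)^{-1}$ is bounded on $L^2$ and preserves $L^2\cap L^4$, by the Neumann series. From $\overline\Pi(I+\Delta)=\overline\Pi\,\Pi$ we get $\overline\Pi T=\overline\Pi$. In other words, for $y\in L^2$,
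\begin{equation}\label{T}
Ty\in H,\qquad\int(y-Ty)\,h=0\quad\forall h\in H.
\end{equation}
These properties determine $Ty$, because $h\in H$ and $\overline\Pi h=0$ imply $\Delta h=h$, so that $h=0$. In particular, $T$ is the identity on $H$.

Let $F\in H\cap L^4$ and $y\in L^2\cap L^4$. By \eqref{M}, $F\,Ty\in H$ and
\[
\int(Fy-F\,Ty)\,h=\int(y-Ty)\,Fh=0\qquad\forall h\in H\cap L^4.
\]
By density and \eqref{T}, $T(Fy)=F\,Ty$. Since $L^2\cap L^4$ is a core for the normal operator of multiplication by $F$, Fuglede's theorem applies. For every bounded Borel function $\chi$ we obtain
\[
\chi(F)F=\chi(F)\,TF=T(\chi(F)F)\in H.
\]
Thus $\overline F$ and $\tau(F)$ belong to $H$. By density this extends to all $F\in H$, and Lemma \ref{truncation} concludes the proof.
\end{proof}

\subsection{An obstruction to approximation}\label{obstruction_sec}

The next lemma says that if $v=\Pi f$ is larger than $f$, then $v\bar v^{m-1}$ cannot be well approximated by an element of $H$.

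\begin{lem}\label{obstruction}
Let $p=2m\geq6$ be even, $f\in L^2\cap L^\infty$, $0\neq v=\Pi f\in L^{4p}$, and $G\in H\cap L^8$. Put $M:=\int|v|^{2p-2}$, and define $\delta,\rho\geq0$ by
\[
\int|v|^{p-2}\,|G-v\bar v^{m-1}|^2=\delta^2M,\qquad\int|f|^{p-2}|G|^2=\rho^{p-2}M.
\]
Then $(1+\delta)^2\geq2/(1+\rho)$.
\end{lem}

\begin{proof}
Let $\omega=\sgn v$ and $W:=\bar\omega v^{m-1}G$. Then $\|W-|v|^{p-1}\|_2=\delta M^{1/2}$, so
\[
\int|W|^2\leq(1+\delta)^2M,\qquad\Re\int W^2\geq(1-2\delta-\delta^2)M.
\]
By \eqref{powers} and \eqref{M}, $v^{p-3}G^2\in H$. Since $f-v$ is orthogonal to $H$,
\[
\int W^2=\int\bar v\,v^{p-3}G^2=\int\bar f\,v^{p-3}G^2.
\]
H\"older's inequality, with $\theta=1/(p-2)$, bounds the modulus of the last integral by
\[
\Big(\int|W|^2\Big)^{1-\theta}\Big(\int|f|^{p-2}|G|^2\Big)^\theta\leq(1+\delta)^2\rho M.
\]
Hence $2-(1+\delta)^2\leq(1+\delta)^2\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{growth}}\label{growth_sec}

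Set
\[
\delta_0:=\Big(\frac{2}{1+(1+\eta)^{-1/2}}\Big)^{1/2}-1\in(0,\tfrac12),\qquad\kappa:=\frac{\delta_0^2}{25}.
\]
Write $p=2m$ and $N=N_p$. By \eqref{monotone}, there is nothing to prove unless
\[
N_{4p}<\infty\quad\text{and}\quad N\leq\kappa p,
\]
which we assume.

Call $g\in L^2$ \emph{admissible} if $|g|\leq1$. For $r\in(p-1,p)$, let $B$ be the supremum of $\int|\Pi g|^p/\int|g|^r$ over nonzero admissible $g$. Then $B\leq N^p$, and $B\to N^p$ as $r\uparrow p$, by homogeneity and the density of bounded functions. Since $N>1$, we can fix $r$ so that
\[
\beta:=\frac rp\,B>N^{p-1}.
\]

Take a maximizing sequence $f_n$. Multiplying $\mu$ by a constant changes neither $\Pi$, nor the $N_s$, nor $B$. We do this for each $n$, so as to have $\int|f_n|^r=1$. From now on we drop the index $n$. The symbol $o(1)$ refers to $n\to\infty$, and the constants implicit in $O(\cdot)$ are independent of $n$ and of the parameter $t$ below. The functional $I(g):=\int|\Pi g|^p-B\int|g|^r$ satisfies
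\begin{equation}\label{extremal}
I(g)\leq0\ \text{ for admissible }g,\qquad I(f)=o(1).
\end{equation}
Put
\begin{gather*}
v:=\Pi f,\qquad u:=\Pi(v|v|^{p-2}),\\
M_s:=\int|v|^s,\qquad M:=M_{2p-2},\qquad Q^2:=\int|f|^{2r-2}.
\end{gather*}
Then $\|u\|_2\leq M^{1/2}$, $M_p\to B$, and $M_s\leq N_s^s$ for $r\leq s\leq4p$. The function $\log M_s$ is convex in $s$, so $M$ stays bounded away from zero. The same holds for $Q$, because $Q^2\geq\int|f|^{2p-2}\geq N_{4p}^{2-2p}M$.

\medskip
\emph{Step 1: variation of the modulus.} For $0\leq t\leq1$, the function $g_t=(1-t|f|^{r-2})f$ is admissible, and $\int|g_t|^r=1-rtQ^2+O(t^2)$. By convexity and the self-adjointness of $\Pi$,
\[
\int|\Pi g_t|^p\geq M_p-pt\,\Re\int\bar u\,|f|^{r-2}f\geq M_p-ptM^{1/2}Q.
\]
Thus \eqref{extremal} gives $pt(\beta Q^2-M^{1/2}Q)\leq o(1)+O(t^2)$. Letting $n\to\infty$ and then $t\to0$, we find
\begin{equation}\label{first}
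\beta Q\leq M^{1/2}+o(1).
\end{equation}
Since $\beta>N^{p-1}$ and $Q\geq\|f\|_{2p-2}^{p-1}$, it follows that, for large $n$,
\begin{equation}\label{larger}
N\|f\|_{2p-2}\leq\|v\|_{2p-2}.
\end{equation}

\emph{Step 2: variation of the phase.} Let $b=\sgn f$ and $\omega=\sgn v$. We claim that, for real functions $y=y_n$ with $|y|\leq2|v|^m$,
\begin{equation}\label{second}
(p-1)\int|v|^{p-2}\big(\Re(\bar\omega\,\Pi(iby))\big)^2\leq\int\big(|u|+\beta|f|^{r-2}\big)y^2+o(1).
\end{equation}

Assume first that $y$ vanishes where $|v|>R$, for a fixed $R$. Then $y\in L^2$, and $y$ is bounded in $L^r\cap L^\infty$ uniformly in $n$. Since $|f+itby|^2=|f|^2+t^2y^2$, the function
\[
g_t:=\frac{f+itby}{\sqrt{1+t^2y^2}}=f+itby-\tfrac12t^2y^2f+O(|ty|^3)\qquad(|t|\leq1)
\]
is admissible, and
\[
\int|g_t|^r\leq1+\frac r2\,t^2\int|f|^{r-2}y^2+O(t^4).
\]
With $w:=\Pi(iby)$, Taylor's formula in $L^p$ gives
\begin{multline*}
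\int|\Pi g_t|^p+\int|\Pi g_{-t}|^p=2M_p+pt^2\int|v|^{p-2}\big(|w|^2+(p-2)(\Re(\bar\omega w))^2\big)\\
-pt^2\,\Re\int\bar u\,y^2f+O(|t|^3).
\end{multline*}
Insert these in $I(g_t)+I(g_{-t})\leq0$, and use $|w|\geq|\Re(\bar\omega w)|$ and $|f|\leq1$. Letting $n\to\infty$ and then $t\to0$, we obtain \eqref{second} in this case.

For general $y$, we apply this to $y_R:=y1_{\{|v|\leq R\}}$. Let $s:=4-4/p$, so that $2<s<4$ and $ms=2p-2$. H\"older's inequality gives
\begin{equation}\label{holder}
\int|\varphi|^{p-2}|\Pi\psi|^2\leq N^2\|\varphi\|_{2p-2}^{p-2}\|\psi\|_s^2.
\end{equation}
Moreover $\|y-y_R\|_s^s\leq2^sR^{-2}M_{2p}$. So, as $R\to\infty$, the left side of \eqref{second} for $y_R$ tends to the one for $y$, uniformly in $n$. The right side for $y_R$ is at most the one for $y$. The claim follows.

Now put
\[
G:=\Pi(b^2\bar v^m),\qquad y:=2\Im(\epsilon\bar bv^m),\quad\epsilon\in\{1,i\}.
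\]
Notice that $G\in H\cap L^8$, and that $v^m\in H$ by \eqref{powers}. We have $iby=\epsilon v^m-\bar\epsilon b^2\bar v^m$, whence
\[
\Re\big(\bar\omega\,\Pi(iby)\big)=\Re\big(\bar\omega(\epsilon v^m-\bar\epsilon G)\big)=\Re\big(\bar\epsilon\,\bar\omega\,(v\bar v^{m-1}-G)\big).
\]
We add the two inequalities \eqref{second} corresponding to the two values of $\epsilon$. With $\delta$ as in Lemma \ref{obstruction}, the result is
\begin{equation}\label{key}
\frac{p-1}4\,\delta^2M\leq M^{1/2}M_{2p}^{1/2}+\beta\int|f|^{r-2}|v|^p+o(1).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{holder} and \eqref{larger}, for large $n$,
\[
\int|f|^{p-2}|G|^2\leq N^2\|f\|_{2p-2}^{p-2}\|v\|_{2p-2}^p\leq N^{4-p}M.
\]
Since $p\geq6$, Lemma \ref{obstruction} applies with $\rho\leq N^{-1/2}$, and gives $\delta\geq\delta_0$.

To bound the last integral in \eqref{key}, we split $X$ according to whether $|v|\leq2N|f|$ or not. This gives
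\[
\beta\int|f|^{r-2}|v|^p\leq2N\beta QM^{1/2}+\beta(2N)^{2-r}M_{p+r-2}.
\]
The first term is at most $2NM+o(1)$, by \eqref{first}. For the second, convexity of $\log M_s$ gives $M_{p+r-2}/M\leq M_r/M_p$. Also $M_r\leq N^r$, and $\beta\leq M_p$ for large $n$. So the second term is at most $2^{2-r}N^2M\leq NM$, because $N\leq p\leq2^{p-3}$. Therefore \eqref{key} yields, for large $n$,
\[
\Big(\frac{M_{2p}}M\Big)^{1/2}\geq\frac{p-1}4\,\delta_0^2-3N-o(1)\geq5\kappa p-3\kappa p-o(1)\geq\kappa p.
\]
Using convexity once more, and then \eqref{larger} and $|f|\leq1$, we get
\[
M_{4p-4}\geq M\Big(\frac{M_{2p}}M\Big)^{p-1}\geq(\kappa p)^{2p-2}M\geq(\kappa pN)^{2p-2}\int|f|^{4p-4}.
\]
Hence $N_{4p}^2\geq N_{4p-4}^2\geq\kappa pN$. \qed

\subsection{Proof of Theorem \ref{main}}\label{proof_sec}

Let $\Pi$ be nontrivial. By Proposition \ref{gap}, $N_p>1+\eta_0$ for all $p\geq20$. Let $\kappa$ be the constant of Proposition \ref{growth} for $\eta=\eta_0$, and put $p_k=20\cdot4^k$.

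We claim that $N_{p_k}\geq\kappa p_k/16$. This is clear for $k=0$. If it holds for $k$, then
\[
N_{p_{k+1}}\geq(\kappa p_kN_{p_k})^{1/2}\geq\frac{\kappa p_k}4=\frac{\kappa p_{k+1}}{16}.
\]
By \eqref{monotone}, the theorem follows with $c=\kappa/64$. \qed

\subsection{A variant for bounded data}\label{variant_sec}

On a finite measure space, the linear growth is already visible on bounded functions.

\begin{thm}\label{variant}
Assume that $\mu$ is finite and $\Pi$ is nontrivial, and let $K_p$ be the norm of $\Pi:L^\infty\to L^p$. Then
\[
\liminf_{p\to\infty}\frac{K_p}p\geq\frac1{400}.
\]
Consequently, $\Pi$ is not bounded from $L(\log L)^\alpha$ to $L^1$ for any $0\leq\alpha<1$.
\end{thm}

For $\alpha=1$ the Riesz projection is bounded, by Zygmund's classical inequality, so the range of $\alpha$ is optimal.

\begin{proof}
We may assume that $\mu(X)=1$ and that $K_p<\infty$ for all finite $p$. Then $K_p$ increases to $N_\infty$, which is infinite by Theorem \ref{main}. Interpolating with the $L^2$ bound, we see that $\Pi:L^{s+1}\to L^s$ is bounded for every $2\leq s<\infty$.

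Fix an even $p=2m\geq6$, and take admissible $f=f_n$ with $\|\Pi f\|_p\to K_p$. We keep the notation of Section \ref{growth_sec}, but do not rescale $\mu$. Every $M_s$ is now bounded in $n$, and \eqref{extremal} holds for $I(g):=\int|\Pi g|^p-K_p^p$.

We repeat Step 2 with $\beta=0$. The remainder in the expansion of $g_t$ is $O(|t|^3)$ in $L^\infty$, so Taylor's formula still applies. To remove the cutoff, we use
\[
\int|v|^{p-2}|\Pi(ib(y-y_R))|^2\leq C\|y-y_R\|_{p+1}^2,
\]
whose right side tends to zero as $R\to\infty$, uniformly in $n$. Thus \eqref{key} holds with $\beta=0$.

Next, $G\in H\cap L^8$ and
\[
\int|f|^{p-2}|G|^2\leq\|G\|_2^2\leq M_p\leq\|v\|_p^{2-p}M.
\]
Lemma \ref{obstruction} then gives $\delta\geq\delta_p-o(1)$, where $\delta_p:=(2/(1+K_p^{-1}))^{1/2}-1$ is positive for large $p$. For such $p$, convexity of $\log M_s$ and \eqref{key} yield
\[
K_{4p}^2\geq\|v\|_{4p-4}^2\geq\Big(\frac{M_{2p}}M\Big)^{1/2}\|v\|_{2p-2}\geq\frac{p-1}4\,\delta_p^2K_p-o(1).
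\]
Let $n\to\infty$, and put $x_p=K_p/p$. As $p\to\infty$ along the even integers,
\[
x_{4p}^2\geq(\gamma-o(1))\,x_p,\qquad\gamma:=\frac{(\sqrt2-1)^2}{64}>\frac1{400}.
\]
Iteration and the monotonicity of $K_p$ show that $\ell:=\liminf x_p$ is positive and satisfies $\ell^2\geq\gamma\ell$. So $\ell\geq\gamma$.

Finally, $t\log^\alpha(e+t)\leq Cp^\alpha(1+t^{p'})$ for $t\geq0$ and $p\geq2$. Hence $L^{p'}$ embeds in $L(\log L)^\alpha$ with norm $O(p^\alpha)$. A bound from $L(\log L)^\alpha$ to $L^1$ would thus give $K_p=O(p^\alpha)$ by duality, which is impossible for $\alpha<1$.
\end{proof}

\section{Projections onto solutions of first order systems}\label{involutive}

Let $X$ be a smooth manifold, $\mu$ a measure with positive continuous density, and $E$ a smooth subbundle of $\C TX$. Let $H$ be the closed space of those $h\in L^2(X,\mu)$ with $Zh=0$, in the sense of distributions, for every smooth section $Z$ of $E$. Taking $E=T_{0,1}X$, we obtain Bergman projections on complex manifolds and Szeg\H{o} projections on CR manifolds.

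We need Friedrichs' lemma \cite{Fr}: \emph{in a coordinate chart, if $Z$ is a smooth complex vector field, $h\in L^2_{\rm loc}$ and $Zh=0$, then the standard mollifications $h_\varepsilon$ satisfy $Zh_\varepsilon\to0$ in $L^2_{\rm loc}$.}

\begin{prop}\label{solutions}
The space $H$ satisfies \eqref{M}. Moreover, $\Pi$ is trivial if and only if $H=\overline H$.
\end{prop}

\begin{proof}
Let $h,k\in H$. In a chart, $h_\varepsilon k_\varepsilon\to hk$ in $L^1_{\rm loc}$, and
\[
Z(h_\varepsilon k_\varepsilon)=h_\varepsilon Zk_\varepsilon+k_\varepsilon Zh_\varepsilon\to0\quad\text{in }L^1_{\rm loc}.
\]
Thus $Z(hk)=0$, which gives \eqref{M}.

Assume now that $H=\overline H$, and let $h\in H$. Let $\varphi$ be the convolution of $\tau$ with a radial mollifier on $\C$. It is smooth, $1$-Lipschitz, and vanishes at $0$. Friedrichs' lemma, applied to $h$ and to $\bar h$, gives
\[
Z\varphi(h_\varepsilon)=\varphi_z(h_\varepsilon)Zh_\varepsilon+\varphi_{\bar z}(h_\varepsilon)Z\bar h_\varepsilon\to0\quad\text{in }L^2_{\rm loc}.
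\]
So $\varphi(h)\in H$. Letting $\varphi\to\tau$, dominated convergence gives $\tau(h)\in H$, and Lemma \ref{truncation} applies. The converse is part of the definition of triviality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bergman} and \ref{szego}]
Theorem \ref{szego} is the combination of Proposition \ref{solutions} with Theorems \ref{main} and \ref{variant}. So is Theorem \ref{bergman}, since on a connected manifold a holomorphic function with holomorphic conjugate is constant. On a bounded domain of $\C^n$, the coordinate functions are square-integrable.
\end{proof}

\section{Szeg\H{o} projections on smooth CR manifolds}\label{CR}

\subsection{Proof of Theorem \ref{geometry}}

By Theorem \ref{szego}, every $L^2$ CR function is annihilated by the sections of both $T_{0,1}X$ and $T_{1,0}X$. It is therefore annihilated by all sections of the horizontal bundle $HX=\Re(T_{1,0}X)$, and by their commutators. These vector fields span the tangent space at every point of the open set $\Omega$ where the Levi form is nonzero. This proves (1).

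For (2), taking a real or imaginary part gives a nonconstant real smooth function $\phi$ with $HX\subset\ker d\phi$. By Sard's theorem and compactness, $\phi(X)$ contains an open interval $J$ of regular values. On $\phi^{-1}(J)$ we have $HX=\ker d\phi$. So the components of the level sets are compact integral manifolds of $HX$, on which the CR structure induces a complex structure.

For (3), $X\setminus\Omega$ is a proper real analytic subset, so $\Omega$ is dense and has full measure. As a semianalytic subset of a compact manifold, $\Omega$ has finitely many components \cite[Section 2]{BM}. By (1), their number bounds the dimension of the space of $L^2$ CR functions. A continuous CR function takes finitely many values on $\Omega$, hence on $X$, and so it is constant. \qed

\subsection{A family of Levi flat tori}

We finish with the counterexamples announced in the Introduction.

\begin{ex}\label{example}
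Let $\T=\mathbb R/2\pi\mathbb Z$, and let $a\geq0$ be a smooth function on $\T$ whose zero set is a point or a proper closed arc. Equip $X=\T^3$ with Lebesgue measure and with the CR structure for which $T_{0,1}X$ is generated by
\[
Z=\partial_x+a(t)\partial_t+i\partial_y.
\]
Then $X$ is Levi flat, it has noncompact leaves, and its Szeg\H{o} projection is a contraction on $L^1$. Moreover:
\begin{enumerate}
\item if $a(t)=1-\cos t$, then $X$ is real analytic and has nonconstant $L^2$ CR functions;
\item if $a$ vanishes on a nondegenerate arc, then $X$ has nonconstant smooth CR functions.
\end{enumerate}
\end{ex}

\begin{proof}
The vector fields $\Re Z$ and $\Im Z$ are independent and commute, so $X$ is Levi flat. The leaves in $\{a>0\}$ are cylinders, hence noncompact.

Let $h=\sum h_{jk}(t)e^{i(jx+ky)}$ be an $L^2$ CR function, so that
\[
ah_{jk}'=(k-ij)h_{jk}.
\]
Let $k\neq0$. Then $h_{jk}=0$ in the interior of $\{a=0\}$. On the arc $\{a>0\}$ we have $|h_{jk}|=Ce^{k\psi}$, where $\psi'=1/a$. Since $a\geq0$ is smooth, it vanishes at least to second order at the ends of this arc. So $\psi$ tends to $-\infty$ at one end and to $+\infty$ at the other, at least as fast as a multiple of the reciprocal of the distance. Square-integrability forces $C=0$.

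Hence $\partial_yh=0$, and so $\overline Zh=0$. This says that $\bar h$ is CR, and Theorem \ref{szego}(1) applies.

In case (1), $h=e^{i(x+\cot(t/2))}$ solves $Zh=0$ for $t\neq0$. It is a solution on all of $X$, because there are cutoffs $\chi_\varepsilon(t)$ vanishing near $0$ with $\chi_\varepsilon\to1$ in $L^2$ and $a\chi_\varepsilon'\to0$ uniformly. In case (2), every smooth function of $t$ supported in $\{a=0\}$ is CR.
\end{proof}

\end{document}
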